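# A short forest proof of the homology formulas for semi-pointed partition posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix-Oger proved that the augmented semi-pointed partition poset and the maximal intervals of the semi-pointed partition poset have homology in top degree only, and gave three product formulas for the dimensions. We give a short, self-contained proof over the integers. One contraction of a complex of forests shows that the homology lies in top degree and has a basis indexed by trees. One exchange of arcs counts these trees. The only outside tools are basic properties of simplicial homology.

## 1. The theorem

Let $n=p+\ell$, $V_1=\{1,\dots,p\}$, $V_2=\{p+1,\dots,n\}$ and $V=V_1\cup V_2$. A *semi-pointed partition* is a partition of $V$ in which every block is decorated in one of two ways:

- it is *pointed* at one of its elements lying in $V_1$; or
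- it is *unpointed*, which is permitted only if it meets $V_2$.

Write $y\le x$ if every block $B$ of $x$ is a union of blocks of $y$, at least one of which has the same decoration as $B$. That is, the two blocks are pointed at the same element or are both unpointed.

This defines a poset $\Pi$. Its least element $\hat0$ is the partition into singletons, each cover relation merges two blocks, and its maximal elements are those with one block. The *maximal intervals* are the intervals $[\hat0,x]$ with $x$ maximal. The *augmented poset* is $\Pi$ with a greatest element adjoined, and its proper part is $\overline\Pi=\Pi\setminus\{\hat0\}$. The order in [5] is the opposite one, which gives the same order complexes.

The homology of a poset means the reduced homology of its order complex, with $\widetilde H_{-1}(\varnothing)=\mathbb Z$. We put $1/(-1)!=0$.

**Theorem** (Delcroix-Oger [5]). *Let $n=p+\ell\ge2$. For each maximal $x\in\Pi$, the integral homology of the open interval $(\hat0,x)$ is free and concentrated in degree $n-3$; call its rank $\beta(x)$. The integral homology of $\overline\Pi$ is free and concentrated in degree $n-2$; call its rank $\overline\beta$. Then*

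$$
\sum_{x\text{ maximal, pointed}}\beta(x)=\frac{(n-1)!}{(p-1)!}\,n^{p-1},\tag{a}
$$

$$
\overline\beta=\frac{(n-1)!}{(p-1)!}\,(n-1)^{p-1},\tag{b}
$$

$$
\sum_{x\text{ maximal}}\beta(x)=\frac{(n-1)!}{p!}\,n^{p}.\tag{c}
$$

Since the groups are free, these ranks are also the dimensions over any field. For $n=1$ the poset is a single point, and the values are a matter of convention.

### Previous work

The only earlier proof I know for general $p$ and $\ell$ is that of [5], announced in [4]. It obtains the concentration of homology from a case analysis of total semimodularity and the shellability theorem of Björner and Wachs [2]. It then computes the dimensions by evaluating multichain polynomials at negative integers. This takes four functional equations for two-sort species, two Lagrange inversions and a partial differential equation.

The case $p=0$ is the classical partition lattice. The case $\ell=0$ is the pointed partition poset, for which more is known:

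- Chapoton and Vallette [7] proved that its maximal intervals are Cohen–Macaulay and computed their homology.
- González D'León, Hallam and Quiceno [8] gave EL-labelings.
- Delcroix-Oger and Dupont [6] and Laubie [10] studied the augmented poset by operadic methods.
- Chapoton [3] used Quillen's fibre lemma [11] to compare it with the complex of all rooted forests. For the homology of the intervals he relied on results from operad theory.

### What is new

The theorem is Delcroix-Oger's; the contribution here is the proof. It starts from Chapoton's forest map, whose direct extension to unpointed blocks fails: the fibre over a block $\{u,v\}\subseteq V_2$ is two points. Three additions give the whole theorem.

1. We forbid the arcs $u\to v$ with $p<u<v$. This gives a forest model for all $p$ and $\ell$.
2. One contraction, towards a vertex that may depend on the forest, handles the pointed intervals, the unpointed interval and the augmented poset together.
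3. The number of trees satisfies a one-step recurrence in $p$, from which all three formulas follow.

No shellability theorem, species, generating function or earlier tree enumeration is used.

Two further ideas are borrowed. Indexing the spheres of a forest complex by the trees in which a fixed vertex is a leaf is due to Kozlov [9]. The exchange in Lemma 3 is familiar from proofs of the Markov chain tree theorem [1]. Everything we need from these sources is proved below.

## 2. Forests

An *arc* $u\to v$ is an ordered pair of distinct elements of $V$. We call $v$ the *parent* and $u$ the *child*. The arc is **allowed** if

$$u\le p\quad\text{or}\quad v<u .$$

A *forest* is a set of allowed arcs with no directed cycle, in which each element of $V$ has at most one parent. An element with no parent is a *root*. Each connected component, including each isolated element of $V$, has exactly one root. A forest with $k$ components therefore has $n-k$ arcs. A *tree* is a forest with one component.

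Subsets of forests are forests, so the forests are the faces of a simplicial complex $K$. Trees are maximal faces. Hence

$$L=K\setminus\{\text{trees in which }1\text{ has no child}\}$$

is a subcomplex.

For a forest $F$, let $\pi(F)\in\Pi$ be its partition into components. A component is pointed at its root if the root lies in $V_1$, and is unpointed otherwise. Only the empty forest maps to $\hat0$.

Define the *head* of a decorated block $B$ by $h(B)=\{r\}$ if $B$ is pointed at $r$, and $h(B)=B\cap V_2$ if $B$ is unpointed. By the definition of the order, $\pi(F)\le x$ if and only if

> $(*)$ every arc of $F$ lies inside a block of $x$, and the head of every block of $x$ contains a root of $F$.

Condition $(*)$ survives the deletion of arcs. So $\pi$ is order-preserving, and

$$K_x=\{F\in K:\pi(F)\le x\}$$

is a subcomplex of $K$.

## 3. The contraction

**Lemma 1.** *The complex $L$ and the complexes $K_x$ with $x\ne\hat0$ are contractible.*

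*Proof.* Let $X$ be one of these complexes. We fix a set $B\subseteq V$ and give each $F\in X$ a *pivot* $s\in B$.

- If $X=L$, take $B=V$ and $s=1$.
- If $X=K_x$, fix a block $B$ of $x$ with $|B|\ge2$, and let $s$ be the least root of $F$ in $h(B)$.

Let $F^-$ be $F$ with all arcs into $s$ deleted. Let $F^+$ be obtained from $F^-$ by adding $u\to s$ for every root $u\in B$ of $F^-$ whose component does not contain $s$.

The added arcs are allowed. This is clear if $s=1$ or $s\le p$. Otherwise $s$ is the least root of $F$ in $B\cap V_2$. Then either $u\to s$ was already in $F$, or $u$ was a root of $F$, in which case $u\le p$ or $u>s$.

No cycle is created, since every added arc ends in the component of $s$ in $F^-$, and no arc leaves that component. So $F^+$ is a forest. It contains every deleted arc, because $F$ has no cycle. Thus $F^-\subseteq F\subseteq F^+$.

*Claim: $F^-\ne F^+$, and every $G$ with $F^-\subseteq G\subseteq F^+$ lies in $X$ and has pivot $s$.*

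Suppose $X=L$. Then $F^-$ is not a tree, since otherwise $F=F^-$ would be a tree in which $1$ has no child. Hence $F^-\neq F^+$ and $F^-\in L$. Every other $G$ has an arc into $1$, so it also lies in $L$.

Suppose $X=K_x$. Then $s$ is isolated in $F^-$ and $|B|\ge2$, so $F^-\ne F^+$. The forest $G$ differs from $F$ only inside $B$ and has $s$ as a root, so it satisfies $(*)$. If $u\ne s$ is another root of $G$ in $h(B)$, then $u>p$ and $u\to s$ is an arc of $F^+$. This arc is allowed, so $u>s$. The claim is proved.

The claim gives $G^-=F^-$ and $G^+=F^+$ for all such $G$. Hence the distinct intervals $[F^-,F^+]$ partition $X$. List them by increasing pivot, and for equal pivots by increasing $|F^-|$, breaking ties arbitrarily.

A face $E\subseteq F^+$ that does not contain $F^-$ lies in an earlier interval. Indeed, deleting arcs only creates roots, so the pivot of $E$ is at most $s$. If it equals $s$, then $E^-\subsetneq F^-$.

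Now build $X$ by adding the simplices $F^+$ in this order. The first is a nonempty simplex, and its interval contains the empty face. Each later one therefore has $F^-\ne\varnothing$, and it meets the union of its predecessors in

$$\{E\subseteq F^+ : E\not\supseteq F^-\}.$$

This complex is a cone, with any arc of $F^+\setminus F^-$ as apex. Attaching a simplex along a contractible subcomplex does not change the homotopy type. So $X$ is contractible. ∎

## 4. The homology

**Proposition 2.**

1. *Let $x\neq\hat0$ have $k$ blocks. The homology of $(\hat0,x)$ is concentrated in degree $n-k-2$. It is free, with a basis indexed by the forests $F$ with $\pi(F)=x$.*
2. *The homology of $\overline\Pi$ is concentrated in degree $n-2$. It is free, with a basis indexed by the trees in which $1$ has no child.*

*Proof.* For a down-set $Q$ of $\overline\Pi$, the forests in $\pi^{-1}(Q)$ are the nonempty faces of a subcomplex of $K$. The order complex of $\pi^{-1}(Q)$ is the barycentric subdivision of that subcomplex.

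The map $\pi:\pi^{-1}(Q)\to Q$ induces an isomorphism in homology. This is an instance of Quillen's fibre lemma, and we check it by induction on $|Q|$. The empty case is trivial. If $Q$ has a greatest element $y$, then $Q$ is a cone and the subcomplex is $K_y$, so both are contractible by Lemma 1. Otherwise $Q$ is the union of two smaller down-sets. Order complexes respect unions and intersections of down-sets, so the Mayer–Vietoris sequence and the five lemma complete the induction.

For part 1, take $Q=(\hat0,x)$. The subcomplex is $K_{<x}=\{F:\pi(F)<x\}$. Since $K_x$ is contractible,

$$\widetilde H_i\big((\hat0,x)\big)\cong\widetilde H_i(K_{<x})\cong H_{i+1}(K_x,K_{<x}).$$

The relative chain complex has as basis the forests with $\pi(F)=x$. They all have dimension $n-k-1$, so this chain complex equals its homology.

For part 2, take $Q=\overline\Pi$. Since $L$ is contractible,

$$\widetilde H_i(\overline\Pi)\cong\widetilde H_i(K)\cong H_i(K,L).$$

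The relative chain complex has as basis the trees in which $1$ has no child. They all have dimension $n-2$. ∎

## 5. The count

**Lemma 3.** *Suppose that all arcs into $r$ are allowed, and that $r$ has $d$ allowed parents. Then the number of trees is $d+1$ times the number of trees with root $r$.*

*Proof.* Take a tree with root $u\ne r$, and let $v$ be the parent of $r$. Replace $r\to v$ by $u\to r$. This gives a tree with root $r$, together with an allowed parent $v$ of $r$.

Conversely, given such a pair, let $u\to r$ be the last arc on the path from $v$ to $r$, and replace it by $r\to v$. The two operations are mutually inverse. So there are $d$ times as many trees with another root as there are with root $r$. ∎

*Proof of the Theorem.* Proposition 2 gives freeness and concentration. It also shows that the left sides of (a), (b) and (c) count, respectively, the trees with root in $V_1$, the trees in which $1$ has no child, and all trees.

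Let $t(n,p)$ be the number of trees. If $p=0$, each $u>1$ independently chooses a smaller parent, so $t(n,0)=(n-1)!$. For $1\le p\le n$, apply Lemma 3 twice.

- With parameter $p$, each $r\le p$ satisfies the hypothesis with $d=n-1$. So exactly $t(n,p)/n$ trees have root $r$.
- With parameter $p-1$, the element $r=p$ satisfies the hypothesis with $d=p-1$. So exactly $t(n,p-1)/p$ trees have root $p$.

The rules for the parameters $p$ and $p-1$ differ only on arcs leaving $p$, and a tree with root $p$ has no such arc. Therefore

$$\frac{t(n,p)}{n}=\frac{t(n,p-1)}{p},\qquad\text{and so}\qquad t(n,p)=\frac{(n-1)!}{p!}\,n^p .$$

This is (c). The number of trees with root in $V_1$ is $p\,t(n,p)/n$, which is (a).

Finally, if $1$ has no child in a tree, then it is not the root, because $n\ge2$. For $p=0$ there is no such tree. For $p\ge1$, such a tree consists of a tree on $\{2,\dots,n\}$ and an arbitrary parent for $1$. Hence

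$$\overline\beta=(n-1)\,t(n-1,p-1)=\frac{(n-1)!}{(p-1)!}\,(n-1)^{p-1},$$

which is (b). ∎

## 6. Two remarks

**All intervals.** Let $y\in\Pi$ have $p'$ pointed and $\ell'$ unpointed blocks. Treating these blocks as elements identifies $\{x:x\ge y\}$ with the semi-pointed partition poset with parameters $p'$ and $\ell'$. Proposition 2 therefore applies to every nonempty open interval of the augmented poset. So the augmented poset and the maximal intervals are Cohen–Macaulay over $\mathbb Z$ in the full sense: every open interval has homology only in its top degree.

**An example.** For $n=3$ and $p=1$, the only forbidden arc is $2\to3$, and there are six trees. Two have root $1$, so the pointed interval has homology of rank $2$. The other four give rank $4$ for the unpointed interval. The element $1$ has no child in $\{3\to2,\ 1\to2\}$ and $\{3\to2,\ 1\to3\}$, so $\overline\beta=2$. This agrees with the Hasse diagram in [5]: the two open intervals consist of $3$ and $5$ points, and $\overline\Pi$ is a connected graph with $7$ vertices and $8$ edges.
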